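# Bit-Mixing Coding without Synchronization or Knowledge of the Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Cross-sender bit-mixing coding (BMC) achieves a medium utilization rate of $\mathbf R\ge 1/9$ in every wireless topology, provided that all senders start together and know the maximum degree of a receiver. This paper determines the optimal rate, to first order, with and without each of these two assumptions.*

*With a known degree, the optimal rate is $1$, even under adversarial start times. With a common start and unknown degrees, it is an explicit constant $\rho\approx0.805$. With neither assumption a constant rate is impossible, and the optimal rate at degree $k$ is $(1+o(1))\log_2(\ln k)/\ln k$. Our protocols run in polynomial time and use only a hardcoded table and private coins.*

## 1 Introduction

**Background and motivation.** Consider a wireless network of $N$ nodes, in which each sender must deliver a $d$-byte data item to all neighboring receivers. A receiver with $k$ neighbors needs $kd$ bytes. The *medium utilization rate* $\mathbf R$ is this amount divided by the airtime spent. In some topologies, packet scheduling cannot do better than $\mathbf R=O(1/\ln N)$ [11].

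Bondorf, Chen, Scarlett, Yu and Zhao [1] overcame this barrier with BMC. Their main theorem delivers all items within $9kd$ bytes of airtime, where $k$ is the maximum degree. It applies when $k=\omega(\ln N)$ and $d=\omega(\ln^2N\cdot\ln\ln N)$.

**Remaining inefficiency.** Besides losing a factor of $9$, BMC needs two kinds of coordination. The senders must start in the same slot, and they must know $k$. If they only have an upper bound $K$, the guarantee becomes $9Kd$ bytes for every receiver, however few neighbors it has.

**The ultimate goal.** One would like $\mathbf R=1-o(1)$ with no coordination at all. We show that this is impossible, and we determine exactly how much is lost.

**Our results.** The following table gives the optimal rates. Each is achieved in Theorem 1, and Theorem 4 shows that none can be improved. In the last column, a single protocol must serve all degrees, and each receiver is measured against its own degree $k$.

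| | Degree known | Degree unknown |
|---|---|---|
| Common start | $1$ | $\rho\approx0.805$ |
| Arbitrary start times | $1$ | $\log_2(\ln k)/\ln k$, as $k\to\infty$ |

With $h$ denoting binary entropy in nats, the constant is
$$\rho=\max_{x>0}\ \frac1{x\ln2}\int_0^x h(e^{-1/z})\,dz. \tag{1}$$

In particular, we reduce the $9kd$ bytes of [1] to the optimal $(1+\varepsilon)kd$ while dropping the common start. This holds for every $k$ and every $d\ge C\ln N$, where $C$ depends only on $\varepsilon$. The rate $\rho$ holds in the same range. The bottom-right entry needs $d\ge C\ln N\ln\ln N$, and even this rate is asymptotically above the scheduling barrier.

**Roadmap.** Section 2 reviews related work and Section 3 explains the ideas. Section 4 fixes the model. Sections 5 and 6 construct the protocols, and Section 7 proves the lower bounds. Section 8 gives numerical values and Section 9 concludes.

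## 2 Related Work

**Group testing and beeping networks.** With a common start and a known degree, our problem is essentially non-adaptive group testing on $2^{8d}$ items. An airtime of $O(kd)$ with fast decoding was obtained in [2, 5, 18], and Davies [7] used a scheme similar to BMC in noisy beeping networks. For degrees that are a small power of the number of items, Wang, Gabrys and Guruswami [19] approach $\mathbf R=\ln2$ with fast decoding. Coja-Oghlan et al. [6] approach $\mathbf R=1$, with decoding time exponential in $d$. All these designs rely on both kinds of coordination.

**Multiple-access coding.** On the OR channel, decoding each sender separately gives a rate of about $\ln 2$ [12]. For a fixed set of senders and unrestricted decoding, asynchrony does not reduce the sum capacity [15]. The value $1$ in our table is therefore expected. Our contribution there is to attain it in polynomial time, with anonymous senders, short items and no extra delay. Győri [14] studies asynchronous zero-error signature codes.

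We borrow rate splitting [13], its distributed form [4], and diagonal layering [9]. Our inner and outer codes form a standard concatenation [10]. Masking strings drawn from a hardcoded table come from [1], following Newman [16].

**Rateless random access.** Niesen et al. [17] and Yavas, Kostina and Effros [20] let the decoding time depend on the unknown number of senders. The former treat Gaussian channels. The latter use one input distribution in all slots, which on the OR channel gives a rate tending to $0$ as $k$ grows. To our knowledge, both entries in our last column are new.

**Contention resolution.** On the collision channel with acknowledgments, De Marco, Kowalski and Stachowiak [8] showed that non-adaptive protocols cannot have linear latency under unknown contention and adversarial start times. Cai et al. [3] proved that the optimal expected latency of memoryless protocols is $\Theta(k\log k/\log\log k)$. Our last lower bound shares their strategy of using other senders as jammers and iterating across time scales. Their bounds count collision-free packets, so they do not apply to codes. Ours is an entropy bound that covers every code and gives the leading constant.

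## 3 Overview

This section is informal. Let $b=8d$ be the number of bits in an item.

### 3.1 Recovering the collided slots

We split each item into parts and send each part as a separate *stream* of sparse random pulses. Once a stream is decoded, the slots it occupies are explained, and they become erasures for the other streams.

Suppose that a slot has total pulse intensity $\lambda$, of which $x$ is not yet decoded. A pulse there carries $e^{-(\lambda-x)}\psi(x)$ nats, where $\psi(x)=-\ln(1-e^{-x})$. Since $(e^x-1)\psi(x)+x$ is an antiderivative of $e^x\psi(x)$,
$$\int_0^\lambda e^{-(\lambda-x)}\psi(x)\,dx=h(e^{-\lambda}). \tag{2}$$
So decoding many thin streams in turn recovers the full entropy of the slot. If the streams are staggered in time and decoded in the order in which they end, the start times do not matter.

### 3.2 Serving all degrees at once

When the degree is unknown, a sender pulses at age $a$ with intensity proportional to $b/a$. Under a common start, every degree then sees the same channel after rescaling time. Optimizing the proportionality constant gives (1).

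Under arbitrary start times, the dense beginning of one transmission can jam the sparse remainder of another. This costs a factor of $\ln k$. However, the disruptive senders can themselves be decoded. Unexplained pulses then become rare, and each carries about $\ln\ln k$ nats.

## 4 Physical Layer and Model

Time is divided into slots of one bit of airtime. In each slot a sender either *pulses* or stays blank. A receiver learns only whether some neighbor pulsed. If none did, the slot is *silent*.

This OR channel is the second demodulation assumption of [1]. On-off keying satisfies both demodulation assumptions of [1] and offers nothing more. Hence our lower bounds apply to every protocol that relies only on those assumptions.

A sender with start time $s$ has *age* $a$ in slot $s+a$, and it can pulse only at ages $a\ge1$. There is no feedback and no global clock, so its pulses depend on its item, its age and its private coins. Under a *common start*, all senders have $s=0$.

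All nodes know an upper bound $K$ on the degrees, and $K=N$ is always valid. The topology, items and start times may depend on the protocol, including its table, but not on the private coins.

**Definition 1.** A protocol *meets deadline $D(\cdot)$ with error $\delta$* if the following holds for all topologies, items and permitted start times. Each receiver of degree $k\le K$, with probability at least $1-\delta$, outputs every neighbor's item by the time that neighbor has age $D(k)$, and never outputs any other item.

A receiver of degree $k$ then has rate $\mathbf R=kb/D(k)$.

## 5 Encoding and Decoding

We give three protocols:

- **A** is for a known degree and arbitrary start times.
- **B** is for unknown degrees and a common start.
- **C** is for unknown degrees and arbitrary start times.

Let $\beta=b\ln2$, and fix a small $\eta\in(0,1/20)$. All constants, including those in $O,\Omega,\Theta$, may depend on $\eta$. Put $\gamma=1$ for A and B, and $\gamma=\ln\ln K$ for C. We assume
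$$0<\delta\le 1/2,\qquad b\ge C_0\,\gamma\ln(K/\delta), \tag{3}$$
where the large constant $C_0$ is chosen last. A probability is *negligible* if it is at most $(Kb)^{O(1)}e^{-\Omega(b/\gamma)}$. Under (3), the ratio of $b/\gamma$ to $\ln(Kb/\delta)$ tends to infinity with $C_0$.

### 5.1 Codebooks

Each protocol splits the item, with padding, into a constant number $J$ of parts. Part $g$ has $b_g=\Theta(b)$ bits, and $\beta_g=b_g\ln2$.

The protocol also specifies a length $H\le(Kb)^{O(1)}$, a window $W=\Theta(b)$ with $W\le H$, and *intensities* $q_0,\dots,q_J$. These are nonnegative functions of the age, bounded by a constant and zero outside $[1,H]$. Their sum $q$ will satisfy, for a constant $\kappa>0$,
$$q_0\ge\kappa q,\qquad q(a)\le2q(a')+2/K\quad\text{whenever }a\le a'\le a+W. \tag{4}$$

Let $u=\lceil\log_2b+u_0\gamma\rceil$ for a large constant $u_0$. Part $g$ is encoded by a Reed–Solomon (RS) code over $\mathbb F_{2^u}$, with dimension $\lceil b_g/u\rceil$ and length $n_g=\lceil(1+3\eta)\lceil b_g/u\rceil\rceil$. Its distance exceeds $2\eta n_g$. Put $\theta=(1+\eta)u\ln2$. For large $C_0$ the ratio $u/b$ is small, so
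$$n_g\theta\le(1+5\eta)\beta_g. \tag{5}$$

**Definition 2.** A *random pattern of intensity $p$* has a Poisson$(p(a))$ number of points at each age $a$, independently. A *random codebook* consists of the following independent patterns:

1. a *masking string* of intensity $q_0$;
2. for each $g\ge1$, each position $i\le n_g$ and each symbol of $\mathbb F_{2^u}$, a pattern of intensity $q_g/n_g$.

**Encoding.** A table of codebooks is hardcoded in all nodes, and each sender picks one uniformly. Its *stream* $g\ge1$ consists of the $n_g$ patterns selected by the RS codeword of part $g$. The other patterns with index $g$ are *unused*. The masking string counts as stream $0$. The sender pulses whenever one of its streams has a point.

**The ideal experiment.** Fix a receiver and its *configuration*, namely its degree $k$ and its neighbors' items and start times. In the *ideal experiment*, the table consists of $k$ independent random codebooks, one for each neighbor. We analyze this experiment until Section 6.

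The numbers of points in different streams and slots are independent Poisson variables. Hence slots are independently silent with probabilities $e^{-\Lambda(t)}$. Here $\Lambda(t)=\sum_i q(t-s_i)$ is the *load*, and the $s_i$ are the start times.

At slot $t$, our receivers consider only start times in $[t-2H,t)$. A gap longer than $3H$ between consecutive start times can therefore be shortened to $3H$, which merely shifts the later decisions. So we assume that all start times lie in $[0,3KH]$, and union bounds range over $O(KH)$ slots.

### 5.2 Decoding masking strings

Each protocol fixes a constant $\Lambda_0$ and a number $w=\Theta(b/\gamma)$, with a sufficiently small implied constant. Slot $t$ is *calm* if the next $W$ slots all have load at most $\Lambda_0$. It is *open* if at least $e^{-\Lambda_0}W/2$ of them are silent. The receiver can observe openness. Let $\Lambda_1=2\Lambda_0+6$.

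> **Algorithm 1.** At slot $t$, shift each masking string in the table by each $s\in[t-2H,t)$. The pair (codebook, $s$) is *detected* if both conditions hold:
> 1. No shifted point lies in a silent slot up to $t$.
> 2. The shifted points occupy at least $\kappa w/2$ open slots up to $t-W$.

**Lemma 1.** *Except with negligible probability:*

*(a) Every calm slot is open, and every open slot has load at most $\Lambda_1$.*

*(b) No neighbor's codebook is detected with a wrong start time.*

*(c) For every $t$, a neighbor that started in $[t-2H,t)$ and pulsed in at least $w$ open slots up to $t-W$ is detected at $t$.*

*Moreover, (d) any fixed additional codebook has negligible probability of ever being detected.*

*Proof.* (a) After a calm slot, the expected fraction of silent slots in the window is at least $e^{-\Lambda_0}$. If $\Lambda(t)>\Lambda_1$, then by (4) the next $W$ loads exceed $\Lambda_0+2$, so the expected fraction is below $e^{-\Lambda_0}/4$. Apply Hoeffding's inequality and a union bound.

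(d) Fix $s$. Among the slots of load at most $\Lambda_1$ occupied by the shifted string, take the first $\lceil\kappa w/2\rceil$. If (a) holds, a detection requires that these slots exist and that none is silent. This has probability at most $(1-e^{-\Lambda_1})^{\kappa w/2}$. Only $O(KH)$ shifts meet any transmission.

(b) Suppose the claimed start time is off by $\sigma\ne0$. A point of age $a$ is then checked when the sender's true age is $a+\sigma$. Split the ages by the parity of $\lfloor a/|\sigma|\rfloor$, so that $a$ and $a+\sigma$ lie in different classes. In a detection, one class supplies at least $\kappa w/4$ open slots. Conditioning on the masking string within a class does not affect the slots where that class is checked. So the argument for (d) applies to each class.

(c) Condition on the total number of points of each neighbor in each slot. This determines the open slots. Each pulse then contains a point of the masking string with probability at least $\kappa$, independently. Apply the Chernoff bound. ∎

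By (b), we may assume from now on that the receiver considers only true start times.

### 5.3 Decoding data items

Consider stream $g\ge1$ of a sender with start time $s$, and write $n=n_g$. An *attempt* to decode it uses a function $f$ from slots to $[-\infty,\infty)$. The *score* of a pattern is the sum of $f(s+a)$ over its points $a$, with multiplicity.

> **Algorithm 2.**
> 1. Compute $Z=\sum_aq_g(a)\,(e^{f(s+a)}-1)$.
> 2. A symbol *passes* at position $i$ if its pattern has score at least $Z/n+\theta$.
> 3. If some RS codeword agrees with the unique passing symbol in at least $(1-\eta)n$ positions, return its part. Otherwise return nothing.

Step 3 is ordinary RS decoding from at most $\eta n$ errors, followed by a check.

**Lemma 2.** *Let $f$ be determined by patterns other than the unused patterns of this stream. Let $f_0$ take values in $[0,O(\gamma)]$ and be determined by the other transmitted streams. Put $I=\sum_aq_g(a)f_0(s+a)$. Except with negligible probability:*

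*(a) The attempt does not return a wrong part.*

*(b) It returns the correct part whenever $f\ge f_0$ at all points of the stream, $I\in\{0\}\cup[\beta_g,\infty)$, and*
$$(1-\eta)I-Z\ge(1+5\eta)\beta_g. \tag{6}$$

*Proof.* Condition on everything except the unused patterns. Each of them has $\mathbb E\,e^{\text{score}}=e^{Z/n}$, so it passes with probability at most $e^{-\theta}$. Thus each position has a wrong passing symbol with probability at most $2^ue^{-\theta}=2^{-\eta u}$, independently. The probability that more than $\eta n/2$ positions have one is at most $2^n2^{-\eta^2un/2}$, which is negligible for large $u_0$.

A wrong codeword differs from the true one in more than $2\eta n$ positions. Returning it would require wrong passing symbols in more than $\eta n$ positions. This proves (a).

For (b), condition instead on the other streams. The $f_0$-scores of the $n$ transmitted patterns are independent compound Poisson variables with mean $I/n$. If $I\ge\beta_g$, the Chernoff bound shows that each is below $(1-\eta)I/n$ with probability at most
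$$\exp\Big(-\frac{\eta^2I}{2n\max f_0}\Big)=e^{-\Omega(u/\gamma)}.$$
If $I=0$, this probability is zero. For large $u_0$, the same counting as above shows that at most $\eta n/2$ scores are this low, except with negligible probability.

By (5) and (6), the threshold $Z/n+\theta$ is at most $(1-\eta)I/n$. So the true symbol is the unique passing symbol in at least $(1-\eta)n$ positions. ∎

**Cancelling decoded streams.** Let $\mathcal D$ be a set of other streams, let $\mathcal T$ be a set of slots, and let $x_t>0$ for $t\in\mathcal T$. A *cancelling attempt* uses $f=0$ outside $\mathcal T$, and on $\mathcal T$ it uses
$$f(t)=\begin{cases}0&\text{if a stream of $\mathcal D$ has a point in slot $t$,}\\-\infty&\text{if slot $t$ is silent,}\\ \psi(x_t)&\text{otherwise.}\end{cases}$$

**Lemma 3.** *Fix $\mathcal D$, $\mathcal T$ and numbers $x_t=\Omega(1)$. Suppose that in each slot $t\in\mathcal T$, the load of $\mathcal D$ is at most $\mu_t$ and the remaining load is at most $x_t$. Suppose also that $\sum_{t\in\mathcal T}q_g(t-s)=O(b)$ and*
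$$\sum_{t\in\mathcal T}q_g(t-s)\,e^{-\mu_t}\psi(x_t)\ge(1+9\eta)\beta_g. \tag{7}$$
*Then the cancelling attempt returns the correct part, except with negligible probability.*

*Proof.* Let $f_0(t)=\psi(x_t)$ on the slots of $\mathcal T$ missed by $\mathcal D$, and let $f_0=0$ elsewhere. Then $f=f_0$ at the points of the stream, and $\mathbb EI\ge(1+9\eta)\beta_g$.

A slot missed by $\mathcal D$ is non-silent with probability at most $1-e^{-x_t}=e^{-\psi(x_t)}$. Hence $\mathbb E\,e^{f(t)}\le1$ and $\mathbb EZ\le0$.

Both $I$ and $Z$ are sums of independent terms whose squared ranges add up to $O(b)$. By Hoeffding's inequality, $I\ge(1+8\eta)\beta_g$ and $Z\le\eta\beta_g$, except with negligible probability. These bounds imply (6). ∎

We will use a discrete form of (2). For integers $1\le j\le L$, define
$$\varphi_j(\lambda)=\frac\lambda L\,e^{-(L-j+1)\lambda/L}\,\psi\Big(\frac{(j+1)\lambda}L\Big).$$
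The sum $\sum_j\varphi_j(\lambda)$ is the integral of a step function that lies below the integrand of (2) and converges to it. By dominated convergence,
$$\sum_{j=1}^L\varphi_j(\lambda)\le h(e^{-\lambda}),\qquad \lim_{L\to\infty}\sum_{j=1}^L\varphi_j(\lambda)=h(e^{-\lambda}). \tag{8}$$

### 5.4 The three protocols

**Protocol A.** By (8), choose $L\ge2$ with $\sum_j\varphi_j(\ln2)\ge(1-\eta)\ln2$. Set
$$\zeta=\frac{\ln2}L,\quad J=\lceil L/\eta\rceil,\quad b_g=\lceil b/J\rceil,\quad \Delta=\Big\lceil\frac{(1+12\eta)Kb}J\Big\rceil,\quad H=(J+L-1)\Delta.$$
Stream $g\ge1$ has intensity $\zeta/K$ at the ages in $((g-1)\Delta,(g-1+L)\Delta]$, which form $L$ blocks of length $\Delta$. The masking string has intensity $\zeta/K$ on $[1,H]$. Take $W=\lfloor b/J\rfloor$ and $\Lambda_0=2$. Condition (4) holds because $q\le(L+1)\zeta/K\le2/K$.

When a data stream of a detected sender ends, the receiver makes a cancelling attempt on it. The set $\mathcal D$ consists of the data streams returned in earlier slots. The set $\mathcal T$ consists of the stream's $L$ blocks, with $x_t=(j+1)\zeta$ in the $j$-th block. An item is output once all its parts are returned.

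**Lemma 4.** *In the ideal experiment, Protocol A meets deadline $H=(1+O(\eta))Kb$ with negligible error.*

*Proof.* Every slot is calm. By age $L\Delta-W$, each neighbor has pulsed $\Omega(b)$ times, except with negligible probability. By Lemma 1, it is detected whenever one of its streams ends.

Consider a stream whose last slot is $t^*$, and let $\mathcal D$ be the set of all data streams that end before $t^*$. A slot $t$ in its $j$-th block satisfies
$$(L-j)\Delta\le t^*-t<(L-j+1)\Delta.$$
The data streams of any one neighbor that are active at $t$ end in $[t,t+L\Delta)$, at slots spaced $\Delta$ apart. At most $L-j+1$ of them end before $t^*$, and at most $j$ end at or after $t^*$.

So the load of $\mathcal D$ is at most $(L-j+1)\zeta$. The remaining load, including masking strings, is at most $(j+1)\zeta$. The left side of (7) is therefore
$$\frac\Delta K\sum_j\varphi_j(\ln2)\ge(1+10\eta)\frac\beta J\ge(1+9\eta)\beta_g.$$
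By Lemma 3 and a union bound, all these attempts succeed, except with negligible probability. By induction on $t^*$, they are exactly the attempts that the receiver makes. ∎

**Protocol B.** Let $x^*$ attain the maximum in (1). Since $h(e^{-1/z})$ increases up to $z=1/\ln2$, we have $x^*>1.4$. Put $\sigma_j=\int_\eta^{x^*}\varphi_j(1/z)\,dz$. By (8), choose $L$ such that $\sigma:=\sum_j\sigma_j\ge(x^*\rho-2\eta)\ln2$. Set
$$c=\frac{1+10\eta}{x^*\rho-2\eta},\quad J=L,\quad b_j=\lceil b\sigma_j/\sigma\rceil,\quad T_k=\lfloor x^*ckb\rfloor,\quad H=T_K,$$
$$q_0(a)=\dots=q_L(a)=\frac{cb}{L\max(a,\eta cb)}\qquad(1\le a\le H).$$
Take $W=\lfloor\eta cb\rfloor$ and $\Lambda_0=2$. Within $[1,H]$, the function $q$ falls by a factor of at most $2$ over $W$ ages. Also $q(a)\le2/K$ for $a>H-W$. So (4) holds.

For each $k\le K$, the receiver makes a fresh run at slot $T_k$. For $j=L,L-1,\dots,1$, it makes a cancelling attempt on stream $j$ of every detected sender. The set $\mathcal D$ consists of the streams of index above $j$ returned in this run, and
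$$\mathcal T=(\eta ckb,T_k],\qquad x_t=\frac{(j+1)ckb}{Lt}.$$
An item is output when all its parts are returned.

**Lemma 5.** *In the ideal experiment with a common start, Protocol B meets deadline $T_k=(1+O(\eta))kb/\rho$ with negligible error.*

*Proof.* The function $f$ used for stream $j$ depends only on the transmitted streams and on patterns of higher index. By Lemma 2(a), no run returns a wrong part, except with negligible probability.

Now consider the run for the true degree $k$. All slots after $ckb$ are calm, and each neighbor has $\Omega(b)$ expected pulses in $(ckb,T_k-W]$. By the Chernoff bound and Lemma 1, all neighbors are detected.

Let $\mathcal D$ consist of all streams of index above $j$, and write $\lambda=ckb/t$. In slot $t\in\mathcal T$, the load of $\mathcal D$ is at most $(L-j+1)\lambda/L$, and the remaining load is $x_t$. The left side of (7) is
$$\sum_{t\in\mathcal T}\frac1k\,\varphi_j\Big(\frac{ckb}t\Big)=cb\,(\sigma_j+o(1)).$$
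This is a Riemann sum of mesh $1/(ckb)$, so the error term vanishes as $b\to\infty$, uniformly in $k$. Since $c\sigma\ge(1+10\eta)\ln2$, condition (7) holds. Lemma 3 and downward induction on $j$ finish the proof. ∎

**Protocol C.** Let $k_0$ be a large constant and assume $K\ge k_0$. There is one data stream, with $b_1=b$. Set
$$\xi=3\eta+\eta\ln\frac1\eta,\quad c=\frac{1+10\eta}{(1-\eta)^2(1-\xi)},\quad T_k=\Big\lceil(1+2\eta)\,ck\beta\,\frac{\ln k}{\ln\ln k}\Big\rceil,\quad H=T_K,$$
$$q_1(a)=\frac{c\beta}{(a+\beta)\ln\ln(a/\beta+16)},\qquad q_0(a)=\eta\,q_1(a)\qquad(1\le a\le H).$$
Take $W=\lfloor\beta/4\rfloor$ and $\Lambda_0=1+\ln(1/\eta)$. Condition (4) holds for the same reasons as in Protocol B. At each slot $t$, the receiver takes two steps.

1. For each detected sender, it makes an attempt with $f=-\infty$ on the silent slots up to $t$, and $f=0$ elsewhere.
2. It considers each detected sender whose start time $s$ satisfies $t=s+T_k$ for some $k\in[k_0,K]$. Let $U$ be the set of open, non-silent slots in $(s+\eta T_k,t-W]$ in which no *other* sender decoded in Step 1 pulses. The receiver makes an attempt with $f=G\cdot\mathbf 1_U$, where $G=(1-\eta)\ln\ln k$, and outputs any item returned.

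**Lemma 6.** *In the ideal experiment, Protocol C meets deadline $T_{\max(k,k_0)}$ with negligible error.*

*Proof.* We discard events of negligible probability as we go. By Lemma 2(a), no attempt returns a wrong item.

Let the degree be at most $k$, where $k\ge k_0$. Fix a neighbor with start time $s$, called the *target*, and put $T=T_k$ and $t=s+T$. Since $q$ is nonincreasing on positive ages,
$$\sum_{a=1}^T\Lambda(s+a)\le k\sum_{a=1}^Tq(a)\le(1+\eta)ck\beta\int_0^{T/\beta}\frac{dz}{(1+z)\ln\ln(z+16)}\le T. \tag{9}$$
The last step holds for large $k_0$, because the integral is $(1+o(1))\ln k/\ln\ln k$. For large $k_0$ we also have
$$\frac{(1-\eta)c\beta}{a\ln\ln k}\le q_1(a)\le\frac{c\beta}{a\ln\ln k}\qquad(\eta T<a\le T). \tag{10}$$

*Few pulses remain unexplained.* Let $\mathcal O$ be the set of slots in $(s,t]$ with load at most $\Lambda_1$. By Lemma 1(a), $U\subseteq\mathcal O$. Call a neighbor other than the target *heavy* if its total intensity on $\mathcal O$ is at least $8e^{\Lambda_1}\beta$, and *light* otherwise.

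In Step 1 for a heavy neighbor, $-Z$ is its data intensity summed over silent slots. This is a sum of independent bounded terms with mean at least $4\beta$, so $-Z\ge2\beta$. By Lemma 2(b) with $f_0=0$, every detected heavy neighbor is decoded. It then has no pulse in $U$.

An undetected heavy neighbor has fewer than $w\le b$ pulses in $U$, by Lemma 1(c). The light neighbors have $O(kb)$ expected points in $\mathcal O$ altogether. By (10), the target has $O(b)$ expected points in $(s+\eta T,t]$. The Poisson tail bound now gives $|U|=O(kb)$, with a constant independent of $k_0$. Hence in Step 2, for large $k_0$,
$$Z\le|U|\,e^G\max_{a>\eta T}q_1(a)=O\Big(\frac{kb\,(\ln k)^{1-\eta}}{k\ln k}\Big)\le\eta\beta. \tag{11}$$

*Enough pulses of the target survive.* Let $\mathcal C$ be the set of ages $a\in(\eta T,T-W]$ for which slot $s+a$ is calm. Let $f_0(s+a)=G$ if $a\in\mathcal C$ and no other neighbor pulses in slot $s+a$. Let $f_0=0$ elsewhere. Calm slots are open, so $f\ge f_0$ at every point of the target.

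The inequality $e^x\ge1+x$ gives
$$\frac{e^{-\Lambda(s+a)}}a\ge\frac1T\Big(1+\ln\frac Ta-\Lambda(s+a)\Big).$$
For $a>\eta T$, the bracket is at most $\Lambda_0$, and it is negative when $\Lambda(s+a)>\Lambda_0$. The load rises only when a neighbor starts, so at most $kW$ slots of load at most $\Lambda_0$ fail to be calm. Using (9) and $\int_\eta^1(1-\ln x)\,dx=2-2\eta-\eta\ln(1/\eta)$, we obtain for large $k_0$
$$\sum_{a\in\mathcal C}\frac{e^{-\Lambda(s+a)}}a\ge\frac1T\Big[\sum_{\eta T<a\le T}\Big(1+\ln\frac Ta\Big)-T-(k+1)W\Lambda_0\Big]\ge1-\xi.$$
Together with (10), this gives $\mathbb EI\ge(1-\eta)^2c\beta(1-\xi)=(1+10\eta)\beta$.

The sum $I$ has at most $T$ independent terms of size $O(\beta/T)$. So $I\ge(1+9\eta)\beta$ by Hoeffding's inequality. With (11), this proves (6).

Finally, $\sum_{a\in\mathcal C}q_1(a)\ge\mathbb EI/G=\Omega(b/\gamma)$. Thus the target pulses in at least $w$ open slots up to $t-W$, and it is detected at $t$. By Lemma 2(b), Step 2 outputs its item. ∎

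### 5.5 Final provable guarantees

**Theorem 1.** *For every $\varepsilon>0$ there are constants $C_0$ and $k_0$ with the following property. Let $K\ge1$, $0<\delta\le1/2$ and $b\ge C_0\ln(K/\delta)$. Then there are protocols, using a fixed table and private coins, that meet these deadlines with error $\delta$.*

*(A) Under arbitrary start times, $D(k)=(1+\varepsilon)Kb$.*

*(B) Under a common start, $D(k)=(1+\varepsilon)kb/\rho$ for all $1\le k\le K$.*

*(C) Under arbitrary start times, if $K\ge k_0$ and $b\ge C_0\ln(K/\delta)\ln\ln K$,*
$$D(k)=(1+\varepsilon)\,kb\,\frac{\ln k}{\log_2\ln k}\qquad(k_0\le k\le K),$$
*with $D(k)=D(k_0)$ for smaller $k$.*

*In each case, a sender stops transmitting by age $D(K)$.*

*Proof.* Choose $\eta$ small in terms of $\varepsilon$, noting that $c\to1$ as $\eta\to0$ in Protocol C. Lemmas 4–6 give these deadlines in the ideal experiment. Theorem 3 below transfers them to a fixed table. ∎

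By a union bound, all receivers succeed together with probability at least $1-N\delta$. Taking $K\le N$ and $\delta=N^{-2}$ gives the ranges stated in Section 1.

**Theorem 2.** *The space used by these protocols, and their number of arithmetic operations per slot, are polynomial in $K$, $b$ and $1/\delta$. The degree of the polynomial does not depend on $\varepsilon$.*

*Proof.* The table of Theorem 3 has $O(K^2b/\delta)$ codebooks. Since $2^u=O(Kb)$, each has $O(Kb^2)$ patterns, of length $H=O(K^2b)$. Algorithm 1 enumerates codebooks and shifts. Algorithm 2 enumerates patterns and performs one RS decoding. ∎

## 6 Finding a Good Table

We fill the table with $M$ independent random codebooks. One table must work for all configurations, including those chosen with knowledge of it. We therefore need a failure probability small enough for a union bound over $2^{\Theta(Kb)}$ configurations.

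**Theorem 3.** *Let $z=4Kb$, $r=\lceil4z/\delta\rceil$ and $M=rK$. For each of the three protocols, with probability at least $1-2^{-b}$ over the table, the protocol meets its deadline with error $\delta$.*

*Proof.* Let $p$ bound the negligible probabilities in Lemma 1(d) and Lemmas 4–6. For large $C_0$ we have $p\le(2rM)^{-3}$.

Fix a configuration of degree $k$. Call a $k$-tuple of distinct table entries *bad* if the receiver fails when its neighbors pick these entries. If no entry outside the tuple is detected, the receiver behaves as in the ideal experiment. So a bad tuple has one of at most $M$ *causes*: either the ideal experiment fails, or a specified outside entry is detected.

Fix $r$ disjoint tuples. Choose $z$ of them, and a cause for each. Draw an arc from one chosen tuple to another if the cause of the first names an entry of the second. This graph has no loops and has out-degree at most one, so it is 3-colorable.

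Take a color class of size at least $z/3$, and condition on all codebooks outside it. The causes of its tuples are then independent events, each of probability at most $p$. Therefore
$$\Pr[\text{at least $z$ of the $r$ tuples are bad}]\le r^zM^zp^{z/3}\le2^{-z}. \tag{12}$$

Let $\phi$ be the fraction of bad tuples in the table, and now choose the $r$ disjoint tuples at random. For a table with $\phi>\delta/2$, the expected number of bad ones exceeds $2z$. So at least $z$ are bad with probability at least $1/r$. By (12), $\Pr[\phi>\delta/2]\le r2^{-z}$.

There are at most $K\big(2^b(3KH+1)\big)^K\le K2^{2Kb}$ configurations, and $Kr\le2^b$. Hence $\phi\le\delta/2$ for all configurations, except with probability $2^{-b}$. Finally, two neighbors pick the same entry with probability at most $K^2/(2M)\le\delta/2$. ∎

## 7 Matching Lower Bounds

The following bounds allow unlimited computation. They hold even if senders have identifiers and use different codes, and even if receivers are told their neighbors' identities and start times.

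**Theorem 4.** *(A) Every protocol with error $\delta$ has $D(k)\ge(1-\delta)kb-k\log_2k-1$ for all $k\le\min(K,N-1)$.*

*Further, for every $\varepsilon\in(0,1)$ and $k_0\ge16$ there is a constant $K_0$ such that the following hold whenever $K,b,1/\delta\ge K_0$ and $N\ge K_0^3$.*

*(B) Under a common start, no protocol has $D(k)\le(1-\varepsilon)kb/\rho$ for all $k\in[k_0,K_0]$.*

*(C) Under arbitrary start times, no protocol has $D(k)\le(1-\varepsilon)kb\ln k/\log_2\ln k$ for all $k\in[k_0,K_0]$.*

### 7.1 An entropy bound

In this section $\eta=\varepsilon/12$. Let $p_a$ be the probability that a uniformly random sender, holding a uniformly random item, pulses at age $a$. Thus $p_a=0$ for $a\le0$.

**Lemma 7.** *Let $K_0$ be large, and assume the conditions of Theorem 4 on $K,b,\delta,N$. Let $1\le m\le k\le K_0$ and $T\ge D(k)$. For a distribution $\nu$ on permitted start times, put $\mu(t)=(k-m)\sum_s\nu(s)p_{t-s}$. Then*
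$$(1-\eta)m\beta\le\sum_{1\le t\le T}e^{-\mu(t)}\,h\big((1-p_t)^m\big). \tag{13}$$

*Proof.* Draw $k$ neighbors independently and uniformly from $N-1$ senders, with independent uniform items and independent coins. The first $m$ are *targets* and start at $0$. The others are *jammers*, with independent start times drawn from $\nu$. We count a repeated identity as a failure, so the failure probability is at most $\delta'=\delta+k^2/(N-1)\le3/K_0$.

Reveal all identities, all start times and the jammers' transmissions. Unless there is a failure, the output by slot $T$ is a list of at most $k$ items that contains every target's item. By Fano's inequality, the slots up to $T$ carry at least
$$(1-\delta')m\beta-m\ln k-\ln2\ge(1-\eta)m\beta$$
nats about these items.

Slot $t$ is free of jamming with probability at most $e^{-\mu(t)}$. If it is free, it is silent with probability $(1-p_t)^m$, and otherwise its value is known. So the right side of (13) bounds the conditional entropy of these slots. ∎

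*Proof of Theorem 4(A).* Apply the same Fano bound to $k$ fixed senders with no jammers. Each slot carries at most one bit. ∎

### 7.2 A common start

*Proof of Theorem 4(B).* Suppose such a protocol exists. Put $\tau=(1-\varepsilon)/\rho$, and write $1-p_t=e^{-\lambda_t}$. Lemma 7 with $m=k$ gives
$$(1-\eta)k\beta\le\sum_{t\le\tau kb}h(e^{-k\lambda_t})\qquad(k_0\le k\le K_0). \tag{14}$$

For $y\ge1$ and $0<\lambda<\infty$, the substitution $z=1/(x\lambda)$ and the definition (1) give
$$\int_y^\infty\frac{h(e^{-x\lambda})}{x^2}\,dx=\lambda\int_0^{1/(y\lambda)}h(e^{-1/z})\,dz\le\frac{\rho\ln2}y.$$
The function $h(e^{-x\lambda})$ is unimodal and less than $1$, so the integrand on the left has total variation at most $3/y^2$. Hence
$$\sum_{k\ge y}\frac{h(e^{-k\lambda})}{k^2}\le\frac{\rho\ln2}y+\frac3{y^2}.$$
This also holds trivially for $\lambda\in\{0,\infty\}$.

Divide (14) by $k^2$ and sum over $k$. Slot $t$ appears only for $k\ge y_t:=\max(1,t/(\tau b))$, so
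$$(1-\eta)\beta\ln\frac{K_0}{k_0}\le\sum_{t\le\tau K_0b}\Big(\frac{\rho\ln2}{y_t}+\frac3{y_t^2}\Big)\le(1-\varepsilon)\beta(1+\ln K_0)+6\tau b.$$
Since $\eta<\varepsilon$, this is false for large $K_0$. ∎

### 7.3 Arbitrary start times

We show that a faster protocol must pulse more and more often to overcome its own jamming, until it saturates the channel.

*Proof of Theorem 4(C).* Suppose such a protocol exists, and put $\alpha=1-\varepsilon$. For large real $v$, let
$$T=\beta e^v,\qquad k=\Big\lfloor\frac{e^v\ln v}{\alpha v}\Big\rfloor,\qquad m=\lceil\eta k\rceil.$$
Then $k\ge k_0$ and $\ln k\le v$, so $D(k)\le T$ whenever $k\le K_0$. All estimates below are uniform in $b$ and in the protocol. We will use only a bounded range of $v$, and we take $K_0$ large enough to cover it. Define
$$S(v)=\sum_{a\le T}p_a,\qquad F(v)=\sum_{a\le T}p_a\Big(1-\frac aT\Big).$$
The function $F$ is continuous and piecewise smooth, with $F'(v)=\sum_{a\le T}ap_a/T\ge0$. Also $S(v-1)/2\le F(v)\le S(v)$.

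For $x\in[0,1]$ we have $h(x)\le x\ln(e/x)\le x\ln v+1/v$. Taking $x=1-(1-p_t)^m$ gives
$$h\big((1-p_t)^m\big)\le mp_t\ln v+1/v.$$
Note that $T/v=o(m\beta)$. For any $\Delta=o(m\beta)$, the first $\Delta$ slots also contribute only $o(m\beta)$ to (13). Therefore
$$\frac{(1-2\eta)\beta}{\ln v}\le\sum_{\Delta<t\le T}e^{-\mu(t)}p_t. \tag{15}$$
In particular, $S(v)\ge\beta/(2\ln v)$, and so $F(v)\ge\beta/(4\ln v)$ for all large $v$.

*$F$ grows at most linearly.* Let $\nu$ be uniform on the integers in $[-T,T]$. For $1\le t\le T$ we have $\mu(t)\ge\bar\mu:=(k-m)S(v)/(2T+1)$. By (13), $(1-\eta)m\beta\le Te^{-\bar\mu}$, so $\bar\mu\le\ln v$. Hence
$$F(v)\le S(v)\le\frac{(2T+1)\ln v}{k-m}\le3\beta v. \tag{16}$$

*$F$ grows faster than linearly.* Fix a large $v_0$, and let $(1+\eta^2)v_0\le v\le(1+\eta)v_0$. Put $\Delta=\beta e^{v_0}$, which is $o(m\beta)$, and put $B=(k-m)S(v_0)$. Since $\int_0^B\ln(B/x)\,dx=B$, there is a distribution $\nu$ with
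$$\nu(s)\ge\frac1B\ln\frac Bs\qquad\text{for all integers }s\ge1.$$
For $t>\Delta$, this choice gives
$$\mu(t)\ge(k-m)\sum_{1\le a\le\Delta}p_a\,\nu(t-a)\ge\ln\frac Bt.$$
The right side of (15) is then at most $\sum_{t\le T}tp_t/B=TF'(v)/B$. Thus
$$F'(v)\ge\frac{(1-2\eta)(k-m)S(v_0)}{e^v\ln v}\ge\frac{(1-4\eta)F(v_0)}{\alpha v}.$$
Integrate over the stated range of $v$, which has length $(\eta-\eta^2)v_0$. We get
$$F\big((1+\eta)v_0\big)\ge\chi\,F(v_0),\qquad\text{where }\chi=1+\frac{\eta(1-6\eta)}\alpha>1+\eta.$$

Now fix a large constant $v_1$ and apply this inequality $i$ times. By (16),
$$\frac{\chi^i\beta}{4\ln v_1}\le F\big((1+\eta)^iv_1\big)\le3\beta(1+\eta)^iv_1.$$
This fails for some $i$ that depends only on $\varepsilon$ and $k_0$. ∎

## 8 Numerical Examples

Let $E_2(y)=\int_1^\infty e^{-yx}x^{-2}\,dx$. Expanding the logarithm in $h$ turns (1) into
$$\rho\ln2=\max_{y>0}\Big[e^{-y}-\sum_{j\ge2}\frac{E_2(jy)}{j(j-1)}\Big].$$
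Numerically, the maximum is near $y=0.283$. This gives $x^*\approx3.54$, $\rho\approx0.805$ and $1/\rho\approx1.242$. A sender in Protocol B therefore has intensity about $0.35\,b/a$ at age $a$.

Suppose that the senders know only $K=1000$, and that a receiver has $100$ neighbors. The guarantee of [1] is $9000d$ bytes. The leading terms of our deadlines are $1000d$ bytes for Protocol A and about $124d$ bytes for Protocol B. These values describe long items, since the constants $C_0$ and $k_0$ in our proofs are large.

Without feedback, a sender cannot know that its receivers have finished. In this example, the senders of Protocol B keep emitting increasingly sparse pulses until about $1242d$ bytes have passed.

## 9 Conclusions

Bit-mixing can use essentially the whole medium when the degree is known, and it needs no common start to do so. Not knowing the degree costs a factor of $1/\rho\approx1.242$ under a common start, and a factor of $\ln k/\log_2\ln k$ otherwise. Both losses are unavoidable.

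Some questions remain open. As in [1], our decoding time is polynomial in $1/\delta$ rather than in $\ln(1/\delta)$. Our random table is good with probability at least $1-2^{-b}$, but unlike [1] we have no efficient way to certify it. We have also not treated channel noise, or senders that start at different times but share a global clock.

## References

[1] S. Bondorf, B. Chen, J. Scarlett, H. Yu, Y. Zhao. Cross-sender bit-mixing coding. IPSN 2019. arXiv:1807.04449.

[2] S. Bondorf, B. Chen, J. Scarlett, H. Yu, Y. Zhao. Sublinear-time non-adaptive group testing with $O(k\log n)$ tests via bit-mixing coding. arXiv:1904.10102.

[3] Z. Cai, K. Chen, S. Du, T. Kopelowitz, S. Pettie, B. Plosk. Contention resolution, with and without a global clock. arXiv:2602.12070.

[4] J. Cao, E. Yeh. Asymptotically optimal multiple-access communication via distributed rate splitting. IEEE Trans. Inf. Theory, 2007.

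[5] M. Cheraghchi, V. Nakos. Combinatorial group testing and sparse recovery schemes with near-optimal decoding time. FOCS 2020.

[6] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, P. Loick. Optimal group testing. Combin. Probab. Comput., 2021.

[7] P. Davies. Optimal message-passing with noisy beeps. arXiv:2303.15346.

[8] G. De Marco, D. Kowalski, G. Stachowiak. Time and energy efficient contention resolution in asynchronous shared channels. arXiv:2209.14140.

[9] G. Foschini. Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas. Bell Labs Tech. J., 1996.

[10] G. D. Forney. *Concatenated Codes*. MIT Press, 1966.

[11] M. Ghaffari, B. Haeupler, N. Lynch, C. Newport. Bounds on contention management in radio networks. DISC 2012.

[12] M. Griot et al. Trellis codes with low ones density for the OR multiple access channel. ISIT 2006.

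[13] A. Grant, B. Rimoldi, R. Urbanke, P. Whiting. Rate-splitting multiple access for discrete memoryless channels. IEEE Trans. Inf. Theory, 2001.

[14] S. Győri. Signature coding for OR channel with asynchronous access. arXiv:cs/0508025.

[15] J. Hui, P. Humblet. The capacity region of the totally asynchronous multiple-access channel. IEEE Trans. Inf. Theory, 1985.

[16] I. Newman. Private vs. common random bits in communication complexity. Inf. Process. Lett., 1991.

[17] U. Niesen, U. Erez, D. Shah, G. Wornell. Rateless codes for the Gaussian multiple access channel. GLOBECOM 2006.

[18] E. Price, J. Scarlett. A fast binary splitting approach to non-adaptive group testing. arXiv:2006.10268.

[19] H.-P. Wang, R. Gabrys, V. Guruswami. Quickly-decodable group testing with fewer tests. arXiv:2405.16370.

[20] R. C. Yavas, V. Kostina, M. Effros. Random access channel coding in the finite blocklength regime. arXiv:1801.09018.
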